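# Electrical conductivity of nanorod networks: Corrections of all orders to the mean-field approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random resistor networks of zero-width conductive sticks with both wire and junction resistance. The mean-field approach overestimates their conductivity, and an *a priori* correction has been lacking. We embed the mean-field formula in a sequence of upper bounds that converges to the exact mean conductivity at every number density. For dense networks, we prove that each member of this sequence gains one power of an explicit small parameter. The first correction is found explicitly, without adjustable parameters, across the whole crossover from unwelded to welded wires. For welded wires, it yields the conductivity up to an absolute error that tends to zero, including a logarithmic term, a constant term, and a finite-size term. The error estimates hold for periodic samples whose size may be exponentially large in the inverse of the small parameter.

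## I. INTRODUCTION

Films of randomly deposited metallic nanowires serve as transparent electrodes in displays, heaters, and solar cells [1]. Their standard model is a random resistor network (RRN) of zero-width sticks with length $l$, number density $n$, stick resistance $R_s$, and junction resistance $R_j$. Kirchhoff's equations for such a network can be solved numerically, but design work calls for formulae for the sheet conductivity $\sigma$.

The mean-field approach (MFA) couples a single wire to a linear background potential [2,3]. In this way, Tarasevich, Eserkepov, and Vodolazskaya [3] obtained

$$
\sigma_{\rm MFA}=\frac{nl^2}{2R_s}\left(1-\frac2\lambda\tanh\frac\lambda2\right),\qquad \lambda^2=\frac{2nl^2R_s}{\pi R_j}. \tag{1}
$$

The earlier formula of Forró *et al.* [2] differs by an effective-length factor. The simulations of Ref. [3] lie below (1). The authors traced this discrepancy to the scatter of the junction potentials and left open the problem of correcting for it *a priori*.

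Later variants of the MFA allow for discrete contacts [4], and for a random number of contacts and anisotropic orientations [5]. They still place the surrounding wires on the linear profile, and they do not bound the resulting error. Effective-medium theory has also been applied [6], but a recent test of it found errors by factors of two or more [7].

Our goal is to correct (1) to any order, with proofs. The small parameter is $\varepsilon=(1+\lambda)/(nl^2)$. We construct upper bounds $\sigma_{\rm MFA}=\sigma_0\ge\sigma_1\ge\dots$ that converge to $\sigma$, and show that the error of $\sigma_m$ is $O(\varepsilon^m)$ times the error of the MFA. In particular,

$$
\sigma=\sigma_{\rm MFA}-\frac{F(\lambda)}{R_s}\,[1+O(\varepsilon)], \tag{2}
$$

where $F$ is an explicit function of $\lambda$ and the sample size. We then examine the three cases of Ref. [3]: unwelded wires ($R_j\gg R_s$), welded wires ($R_j\sim R_s$), and the wire-resistance-dominated case ($R_j\ll R_s$).

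Two ingredients are borrowed. Truncated functional series were used as trial fields for random dispersions by Markov and co-workers [8]. Estimates that grow with the order of such a series resemble the graded sector condition of Ref. [9]. Diagrammatic high-density expansions are also known for Euclidean random matrices [10]. The new steps are a choice of trial fields for which the series is controlled uniformly in $R_j/R_s$, the matching lower bound, and the evaluation of $F$.

Section II defines the model and contains the derivations. Section III states the results, Section IV discusses their meaning and limitations, and Section V concludes. The Appendix evaluates $F$ for large $\lambda$.

## II. METHODS

### A. Sampling

We set $l=R_s=1$ and $g=R_s/R_j\in(0,\infty)$, so that $\lambda^2=2ng/\pi$. We also put

$$
\Lambda=\max(1,\lambda),\qquad d=\min(1,\lambda^2).
$$

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

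The sample is a periodic square of side $L\ge4$. A stick $z=(x,\theta)$ consists of the points $x+s\tau$, where $|s|\le1/2$, $\tau=(\cos\theta,\sin\theta)$, and $0\le\theta<\pi$. The set $\omega$ of sticks is a Poisson process of intensity $n\,dz$, with $dz=d^2x\,d\theta/\pi$. Angular averages are denoted by $\langle\cdot\rangle_\theta$.

We write $z\times z'$ if two sticks cross, and $s,s'$ for the coordinates of their junction. For given $z$ and $\theta'$,

$$
d^2x'=|\sin(\theta-\theta')|\,ds\,ds'. \tag{3}
$$

We apply a unit mean field along the first axis, so the potential is the first coordinate plus a periodic correction $\chi$. Kirchhoff's equations minimize the dissipated power. The mean conductivity is therefore

$$
\sigma=\frac1{L^2}\,\mathbb E\min_\chi\Big\{\sum_i\int(\cos\theta_i+\partial_s\chi_i)^2ds+g\sum_{i<k,\ z_i\times z_k}[\chi_i(s)-\chi_k(s')]^2\Big\}. \tag{4}
$$

Let $\chi(z,s;\omega)$ be the correction on stick $z$ when the *other* sticks are $\omega$. For a field $f=(f_w,f_j)$ with a wire component and a junction component, define

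$$
\|f\|^2=\frac1{L^2}\,\mathbb E\Big[n\int dz\int ds\,f_w^2+\frac{gn^2}2\iint_{z\times z'}f_j^2\,dz\,dz'\Big],
$$

with inner product $\langle f,f'\rangle$. We use two gradients,

$$
\hat\nabla\chi=\big(\partial_s\chi,\ \chi(z,s;\omega+z')-\chi(z',s';\omega+z)\big),
$$

$$
\nabla\chi=\big(\partial_s\chi,\ \chi(z,s;\omega)-\chi(z',s';\omega)\big).
$$

The Mecke identity $\mathbb E\sum_{z\in\omega}h(z,\omega-z)=n\int\mathbb E\,h(z,\omega)\,dz$ and its version for pairs [11] turn (4) into

$$
\sigma=\min_\chi\|(\cos\theta,0)+\hat\nabla\chi\|^2. \tag{5}
$$

### B. Mean-field approximation

Write $(v,w)=\int dz\int ds\,vw$. Equation (3) gives

$$
\|\nabla v\|^2=\frac n{L^2}\,\mathbb E\,(v,\mathcal Lv),\qquad \mathcal L=H-\lambda^2P^*SP. \tag{6}
$$

Here $H=-\partial_s^2+\lambda^2$ with Neumann conditions, and

$$
(Pv)(p,\theta)=\int v(p-s\tau,\theta,s)\,ds,\qquad (P^*U)(z,s)=U(x+s\tau,\theta),
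$$

$$
(SU)(\theta)=\frac\pi2\big\langle|\sin(\theta-\theta')|\,U(\theta')\big\rangle_{\theta'}.
$$

The eigenvalue of $S$ on $e^{2ik\theta}$ is $1/(1-4k^2)$. Hence $S^{-1}=1+\partial_\theta^2$, and all eigenvalues except the one with $k=0$ lie in $[-1/3,0)$. Since $PP^*=1$, setting $U=\langle Pv\rangle_\theta$ gives

$$
\int dz\int ds\,\big[(\partial_sv)^2+\lambda^2(v-P^*U)^2\big]\le(v,\mathcal Lv)\le\tfrac43(v,Hv). \tag{7}
$$

The mean-field profile of Ref. [3] is $\chi_{\rm MFA}=-\varphi(s)\cos\theta$, where

$$
\varphi(s)=\frac{\sinh\lambda s}{\lambda\cosh(\lambda/2)}.
$$

Put $f_0=(\cos\theta,0)+\nabla\chi_{\rm MFA}$. We have $\varphi''=\lambda^2\varphi$, $\varphi'(\pm1/2)=1$, and $P\chi_{\rm MFA}=0$. Integration by parts then gives

$$
\langle f_0,\nabla v\rangle=0\ \text{ for all }v,\qquad \|f_0\|^2=\sigma_{\rm MFA}. \tag{8}
$$

Thus the MFA is the minimum of (5) over corrections that do not depend on the other sticks. From now on, $\chi$ is measured from $\chi_{\rm MFA}$.

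### C. Hierarchy of bounds

We use the following facts about Poisson processes [11]. A square-integrable function $h(\omega)$ is an orthogonal sum of components $h_0,h_1,\dots$ of increasing *order* (the Wiener–Itô expansion). Functions of order at most $m$ are limits of sums whose terms involve at most $m$ sticks. The operator $D_zh=h(\omega+z)-h(\omega)$ lowers the order by one, and

$$
n\int\mathbb E(D_zh)^2dz=\sum_m m\,\mathbb E h_m^2, \tag{9}
$$

where each side is finite if the other is.

Let $X_m$ consist of all $\chi$ of order at most $m$ for which $\|\chi\|_H^2=nL^{-2}\mathbb E(\chi,H\chi)$ is finite. Define

$$
\sigma_m=\inf_{\chi\in X_m}\|f_0+\hat\nabla\chi\|^2. \tag{10}
$$

This is a quadratic problem for $m+1$ deterministic kernels. Clearly, $\sigma_{\rm MFA}=\sigma_0\ge\sigma_1\ge\dots\ge\sigma$.

The kernel of $H^{-1}$ has the diagonal

$$
G(s)=\frac{\cosh\lambda+\cosh2\lambda s}{2\lambda\sinh\lambda}\le\frac{1+\lambda}{\lambda^2},
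$$

and $y(s)^2\le G(s)\int(y'^2+\lambda^2y^2)\,ds$ for any $y$. The junction component of $(\hat\nabla-\nabla)\chi$ is $D_{z'}\chi(z,s)-D_z\chi(z',s')$. For $\chi$ of order $m$, Eq. (9) therefore gives

$$
\|(\hat\nabla-\nabla)\chi\|^2\le\pi\varepsilon m\,\|\chi\|_H^2. \tag{11}
$$

We also need a crude bound on the exact minimizer $\chi^*$. Normalize it to vanish at one point of each connected cluster. Consider a sample with $N$ sticks, and let $\mathcal P$ be the power of $f_0$ in this sample. The gradient of $\chi^*$ is an orthogonal projection of $-f_0$, so its power is at most $\mathcal P$.

Any two points of a cluster are joined by a path of resistance at most $N(1+1/g)$. Hence $|\chi^*|^2\le N(1+1/g)\mathcal P$. Moreover, $\mathcal P\le Cd(1+1/n)N^2$. Averaging over $N$ gives

$$
\|\chi^*\|_H^2\le Cd\,(nL)^6\qquad(n\ge1,\ \lambda\le n). \tag{12}
$$

For arbitrary parameters, the same pathwise bounds are polynomial in $N$. By (9), $\sum_m(1+m)\|\chi^*_m\|_H^2$ is then finite. By (7) and (11), the gradients of the truncations of $\chi^*$ converge to $\hat\nabla\chi^*$. Therefore $\sigma_m\to\sigma$ at every density.

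### D. Slow and fast parts of the potential

Estimate (11) does not suffice for a perturbation theory, because $\|\chi\|_H$ greatly exceeds $\|\nabla\chi\|$ for slowly varying potentials. We remove this difficulty by letting each stick feel its own contribution to the slow part of the potential.

Given $v$, let $V(p)$ be the part of $U=\langle Pv\rangle_\theta$ with wave vectors $|q|\le\Lambda$. Define

$$
\tilde V(z,s)=\begin{cases}V(x+s\tau),&\lambda\ge1,\\ V(x),&\lambda<1,\end{cases}\qquad y=v-\tilde V.
$$

**Lemma 1.** *For every $v$,*

$$
d\int|\operatorname{grad}V|^2d^2p+(y,Hy)\le C\,(v,\mathcal Lv).
$$

*Proof.* Expand $v$ in a Fourier series in $x$, and put $t=q\cdot\tau$. Cut the stick into $\lceil\Lambda\rceil$ equal pieces. On each piece, the variance of $e^{its}$ is at least $c\min(1,t^2/\Lambda^2)$. By the Poincaré inequality, the variance of $v_q$ is at most $\lambda^{-2}$ times the mean of $|\partial_sv_q|^2$. The triangle inequality gives

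$$
\int\big(|\partial_sv_q|^2+\lambda^2|v_q-U_qe^{its}|^2\big)ds\ge c\lambda^2\min(1,t^2/\Lambda^2)\,|U_q|^2. \tag{13}
$$

Averaging over $\theta$, summing over $q$, and using (7), we find

$$
d\int|\operatorname{grad}V|^2+\lambda^2\int(U-V)^2\le C(v,\mathcal Lv).
$$

Now write $y=(v-P^*U)+P^*(U-V)+(P^*V-\tilde V)$. The first two terms have just been controlled. The third vanishes for $\lambda\ge1$ and has squared norm at most $\int|\operatorname{grad}V|^2$ for $\lambda<1$. Finally, $\partial_s\tilde V$ has squared norm at most $d\int|\operatorname{grad}V|^2$. ∎

Define

$$
(Tv)(z,s;\omega)=\tilde V(z,s;\omega+z)+y(z,s;\omega). \tag{14}
$$

The map $T-1$ lowers the order by one, and $V$ has finitely many Fourier modes. Hence $T$ is a bijection of each $X_m$.

**Lemma 2.** *We have $\hat\nabla T=\nabla+B_1+B_2$, where $B_k$ lowers the order by $k$. For $v$ of order $m$,*

$$
\|B_kv\|\le(C\varepsilon m)^{k/2}\|\nabla v\|.
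$$

*If $\lambda\ge1$, then $B_2=0$.*

*Proof.* The fast part contributes $(\hat\nabla-\nabla)y$ to $B_1v$. This is bounded by (11) and Lemma 1.

Let $\lambda\ge1$. The slow part cancels at every junction, and it contributes $\tau\cdot\operatorname{grad}D_zV$ on the wire $z$. For a function $w$ with wave vectors $|q|\le\Lambda$, the trace inequality on a rectangle of width $1/\Lambda$ gives

$$
\int_{\rm stick}w^2ds\le C\int\big(\Lambda w^2+\Lambda^{-1}|\operatorname{grad}w|^2\big)d^2p\le C\Lambda\int w^2d^2p.
$$

By (9), the squared norm of this contribution is at most $C\Lambda mL^{-2}\,\mathbb E\int|\operatorname{grad}V|^2$. By Lemma 1, this is at most $C\varepsilon m\|\nabla v\|^2$.

Let $\lambda<1$. The slow part now contributes only at junctions, where it gives

$$
(D_z+D_{z'}+D_zD_{z'})[V(x)-V(x')].
$$

Here $|x-x'|\le1$, and $\sup w^2\le C\int w^2$ for functions with $|q|\le1$. We apply (9) once to the first two terms and twice to the third. Their squared norms are at most $Cgnm$ and $Cgm^2$, respectively, times $L^{-2}\,\mathbb E\int|\operatorname{grad}V|^2$. Since $gn=\pi d/2$, Lemma 1 bounds them by $C(m/n)\|\nabla v\|^2$ and $C(m/n)^2\|\nabla v\|^2$. ∎

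### E. First correction

Identify functions that differ by a function of $\omega$ alone. Then $X_m$ is a Hilbert space with the norm $|v|=\|\nabla v\|$, and different orders are orthogonal. Write $v\cdot w$ for its inner product, and put $B=B_1+B_2$. By (8),

$$
\|f_0+\hat\nabla Tv\|^2=\sigma_{\rm MFA}+2\,r\cdot v+v\cdot(1+W)v. \tag{15}
$$

Here $r$ and the symmetric operator $W$ are defined by

$$
r\cdot v=\langle f_0,Bv\rangle,\qquad v\cdot Wv=2\langle\nabla v,Bv\rangle+\|Bv\|^2.
$$

Since $f_0$ has order zero, $r=r_1+r_2$ has components of orders one and two only.

A function of order one has the form $v=\sum_{z'\in\omega}w(z,s;z')-n\int w\,dz'$. For such a function, $Tv-v$ is deterministic, so $r\cdot v=\langle f_0,\hat\nabla v\rangle$. This gives

$$
r\cdot v=\frac{gn^2}{L^2}\int(\rho_{z'},w)\,dz',\qquad |v|^2=\frac{n^2}{L^2}\int(w,\mathcal Lw)\,dz',
$$

where the source $\rho_{z'}$ created by the stick $z'$ is defined by

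$$
(\rho_{z'},w)=\int_{z\times z'}\big[\varphi(s')\cos\theta'-\varphi(s)\cos\theta\big]\,w(z,s)\,dz.
$$

This source annihilates constants. Consequently, $r_1$ has the kernel $g\mathcal L^{-1}\rho_{z'}$, and

$$
F:=|r_1|^2=\frac{\pi^2\lambda^4}4\big\langle(\rho_{z'},\mathcal L^{-1}\rho_{z'})\big\rangle_{\theta'} \tag{16}
$$

depends only on $\lambda$ and $L$.

Replacing $\mathcal L$ by $H$ in (16) and using (3) gives

$$
F_0=\frac{\pi\lambda^4}4\Big[\int G\varphi^2ds+\int G\,ds\int\varphi^2ds\Big]. \tag{17}
$$

As $\lambda\to0$, $F_0\sim\pi\lambda^2/24$. As $\lambda\to\infty$, we have $\int G\varphi^2\sim3/(4\lambda^4)$, $\int G\sim1/(2\lambda)$, and $\int\varphi^2\sim\lambda^{-3}$, so $F_0\to5\pi/16$. Together with (7), this shows that

$$
F\ge\tfrac34F_0\ge cd. \tag{18}
$$

The component $r_2$ vanishes for $\lambda\ge1$. For $\lambda<1$, Lemma 2 and $\sigma_{\rm MFA}\le n\lambda^2/24$ give

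$$
|r_2|^2\le C\varepsilon^2\sigma_{\rm MFA}\le C\varepsilon F. \tag{19}
$$

For $v$ of order one, $\nabla v$ is orthogonal to $Bv$, so $0\le v\cdot Wv\le C\varepsilon|v|^2$. Taking $v=-r_1/(1+C\varepsilon)$ in (15), we obtain, for all parameters,

$$
\sigma_1\le\sigma_{\rm MFA}-\frac F{1+C\varepsilon}. \tag{20}
$$

On $X_1$, the norm of $W$ is at most $C\sqrt\varepsilon$ when $\varepsilon$ is small. The identity $(1+W)^{-1}=1-W+W(1+W)^{-1}W$ then gives

$$
\sigma_{\rm MFA}-\sigma_1=r_1\cdot(1+W)^{-1}r_1=F\,[1+O(\varepsilon)]. \tag{21}
$$

### F. Accuracy of the hierarchy

Assume now that $n\ge1$ and $\varepsilon\ln(nL)\le c$, with $c$ sufficiently small. For $m\ge1$, put $\eta=(C_0\varepsilon m)^{1/2}$. Here $C_0$ is chosen by Lemma 2 so that $\|B_k\|\le\eta^k$ on all orders up to $m+2$. Let $a=20\eta$, and let $M$ be the largest $m$ for which $a\le1/3$. Then $M\ge c/\varepsilon$. We consider $m\le M$.

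*Decay with the order.* The operator $W$ on $X_m$ has five block diagonals. The blocks that change the order by $0$, $1$, and $2$ have norms at most $2\eta^2$, $2\eta$, and $2\eta^2$, respectively. Hence $\|W\|\le1/2$. The same bound holds if the component of order $k$ is given the weight $a^{-k}$, since

$$
2\eta^2+\frac{4\eta}a+\frac{4\eta^2}{a^2}<\frac12 .
$$

The minimizer of (15) on $X_m$ is $v=-(1+W)^{-1}r$, with $r$ projected on $X_m$. By (19), its components obey

$$
|v_k|\le2a^k\big(a^{-1}|r_1|+a^{-2}|r_2|\big)\le Ca^{k-1}\sqrt F.
$$

Let $f^{(m)}=f_0+\hat\nabla Tv$. This field has order at most $m$, and the component of order $k$ of $f^{(m)}-f_0$ also has norm at most $Ca^{k-1}\sqrt F$.

*Residual.* The field $f^{(m)}$ is orthogonal to $\hat\nabla X_m$. For any $w$ of finite order, the product $\langle f^{(m)},\hat\nabla Tw\rangle$ therefore involves only $B_1w_{m+1}$, $B_2w_{m+1}$, and $B_2w_{m+2}$. These have orders $m$, $m-1$, and $m$. The term $f_0$ contributes only if $m=1$, and it is then bounded by (19). Thus

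$$
|\langle f^{(m)},\hat\nabla Tw\rangle|\le Ca^m\sqrt F\,|w|. \tag{22}
$$

*Comparison with the exact solution.* The exact field $f^*=f_0+\hat\nabla\chi^*$ is orthogonal to all gradients $\hat\nabla\chi$. Hence

$$
\sigma_M-\sigma=\langle f^{(M)},f^{(M)}-f^*\rangle=-\langle f^{(M)},\hat\nabla\chi^*\rangle.
$$

The components of $\chi^*$ of order at most $M$ drop out, because $f^{(M)}\perp\hat\nabla X_M$. Those of order at least $M+2$ drop out, because their gradients have order above $M$. We may also replace $\chi^*_{M+1}$ by $T\chi^*_{M+1}$, since the difference lies in $X_M$. Equations (22), (7), (12), and (18) now give

$$
\sigma_M-\sigma\le C\,3^{-M}(nL)^3F\le Ce^{-c/\varepsilon}F. \tag{23}
$$

This is the only step that restricts the sample size.

*Comparison of two levels.* For $m<M$, write $f^{(m)}-f^{(M)}=\hat\nabla Tw$ with $w\in X_M$. By orthogonality,

$$
\sigma_m-\sigma_M=\|\hat\nabla Tw\|^2=\langle f^{(m)},\hat\nabla Tw\rangle.
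$$

Since $1+W\ge1/2$ on $X_M$, we have $|w|^2\le2(\sigma_m-\sigma_M)$. Equation (22) then yields $\sigma_m-\sigma_M\le Ca^{2m}F$. We add (23) and use $e^{-c/\varepsilon}\le(m\varepsilon/c)^m$. This gives

$$
0\le\sigma_m-\sigma\le(Cm\varepsilon)^mF. \tag{24}
$$

For $m\ge M$, the same bound follows directly from (23) and monotonicity.

### G. Explicit form of the first correction

Place the center of $z'$ at the origin, and expand in wave vectors $q\in(2\pi/L)\mathbb Z^2$. Put $t=q\cdot\tau$ and $t'=q\cdot\tau'$. By (3), the Fourier transform of $\rho_{z'}$ is

$$
-|\sin(\theta-\theta')|\,e^{its}\big[i\alpha(t')\cos\theta'+j(t')\varphi(s)\cos\theta\big],
$$

where $j(t)=2\sin(t/2)/t$ and

$$
\alpha(t)=\int\varphi\sin ts\,ds=\frac{2\big[\sin\frac t2-\frac t\lambda\tanh\frac\lambda2\cos\frac t2\big]}{\lambda^2+t^2}.
$$

Let $\mu_\infty(t)=\lambda^2/(\lambda^2+t^2)$ and $\psi(s)=\cosh\lambda s/[\lambda\sinh(\lambda/2)]$. The Neumann solution of $He_t=\lambda^2e^{-its}$ is

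$$
e_t=\mu_\infty\big[e^{-its}+it\cos\tfrac t2\,\varphi+t\sin\tfrac t2\,\psi\big].
$$

The integrals $\mu=\int e_te^{its}ds$ and $i\nu=\int e_te^{its}\varphi\,ds$ are

$$
\mu(t)=\mu_\infty\Big[1+\frac2\lambda(1-\mu_\infty)\Big(\tanh\frac\lambda2\cos^2\frac t2+\coth\frac\lambda2\sin^2\frac t2\Big)\Big],
$$

$$
\nu(t)=t\mu_\infty\int\varphi\,\big[\varphi\cos\tfrac t2\cos ts+\psi\sin\tfrac t2\sin ts\big]ds.
$$

Thus $\lambda^2PH^{-1}P^*$ is multiplication by $\mu(t)$. Likewise, $\lambda^2PH^{-1}\rho_{z'}$ has the transform $-ib_q$, where

$$
b_q=|\sin(\theta-\theta')|\,\big[\mu(t)\alpha(t')\cos\theta'+\nu(t)j(t')\cos\theta\big].
$$

We insert the resolvent identity

$$
\mathcal L^{-1}=H^{-1}+\lambda^2H^{-1}P^*\big(S^{-1}-\lambda^2PH^{-1}P^*\big)^{-1}PH^{-1}
$$

into (16). The mode $q=0$ contributes only to $F_0$, because $b_0=0$. The result is

$$
\boxed{F=F_0+\frac{\pi^2\lambda^2}{4L^2}\sum_{q\ne0}\big\langle b_q\,K_q^{-1}b_q\big\rangle_{\theta,\theta'},\qquad K_q=\partial_\theta^2+1-\mu(q\cdot\tau).} \tag{25}
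$$

The operator $K_q$ acts on $\pi$-periodic functions of $\theta$. Hence only an ordinary differential equation remains to be solved.

To bound $K_q^{-1}$, note that $\lambda^2(1-\mu)$ is the minimum of the left-hand side of (13) for $U_q=1$. Therefore $\langle1-\mu\rangle_\theta\ge c\min(1,q^2/\Lambda^2)$. The operator $A=\mu^{1/2}S\mu^{1/2}$ has one positive eigenvalue, which is at most $\langle\mu\rangle_\theta<1$. Moreover,

$$
K_q^{-1}=S+S\mu^{1/2}(1-A)^{-1}\mu^{1/2}S. \tag{26}
$$

Since the kernel of $S$ is bounded, any two functions $b$ and $\tilde b$ satisfy

$$
|\langle b\,K_q^{-1}\tilde b\rangle_\theta|\le C\,(1+\Lambda^2/q^2)\,\langle|b|\rangle_\theta\langle|\tilde b|\rangle_\theta. \tag{27}
$$

## III. RESULTS

Equations (20), (21), and (24), together with Section II C, establish the following statement.

**Theorem.** *Let $l=R_s=1$ and $L\ge4$. Let $\sigma_m$ be given by (10) and $F$ by (25).*

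*(a) For all $n>0$ and $R_j>0$, the sequence $\sigma_m$ decreases from $\sigma_{\rm MFA}$ to $\sigma$, and*

$$
\sigma\le\sigma_1\le\sigma_{\rm MFA}-\frac F{1+C\varepsilon}<\sigma_{\rm MFA}.
$$

*(b) If $n\ge1$ and $\varepsilon\ln(nL)\le c$, then*

$$
0\le\sigma_m-\sigma\le(Cm\varepsilon)^mF\quad\text{for every }m\ge1,
$$

$$
|\sigma-\sigma_{\rm MFA}+F|\le C\varepsilon F.
$$

*The constants $C$ and $c$ do not depend on $n$, $R_j$, $L$, or $m$.*

In particular, a member of order about $1/\varepsilon$ is exponentially accurate, by (23).

**Unwelded wires.** For $\lambda\le1$, the formulae of Section II G give

$$
\mu\le\frac C{1+t^2},\qquad|\alpha|\le\frac{C|t|}{1+t^2},\qquad|\nu|\le\frac{C|t|}{(1+|t|)^3}.
$$

By (27), the summand in (25) is $O((1+q)^{-3})$, so the limit $\lambda\to0$ may be taken term by term. In this limit, $\mu=j^2$, $\alpha=-dj/dt$, and $\nu=j\alpha$. Restoring the units, we obtain, for $R_s=0$,

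$$
\sigma=\frac{n^2l^4}{12\pi R_j}\Big[1-\frac\kappa{nl^2}+O\Big(\frac1{n^2l^4}\Big)\Big],\qquad
\kappa=\pi+\frac{6\pi^2}{L^2}\sum_{q\ne0}\langle b_qK_q^{-1}b_q\rangle_{\theta,\theta'}\Big|_{\lambda=0}, \tag{28}
$$

with $L$ measured in units of $l$. As $L\to\infty$, the sum becomes a convergent integral.

The discrete MFA of Ref. [4] corresponds to $\kappa=\pi$. The true coefficient is strictly larger. Indeed, $K_q^{-1}\ge S$ by (26). With $S$ in place of $K_q^{-1}$, the sum in (28) is a positive multiple of the integral of $(X_1-X_0)(X_2-X_0)$ over triples of mutually crossing sticks, where $X_i$ are the first coordinates of their centers. Symmetrizing over the triple turns this integrand into $\frac16\sum_{i<k}(X_i-X_k)^2$, which is positive.

**Welded wires.** The Appendix proves that, as $\lambda\to\infty$ and uniformly in $L$,

$$
F=\frac1\pi\ln\lambda+c_\infty-\frac1{2L^2}+o(1),\qquad 0.94<c_\infty<1.06, \tag{29}
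$$

where $c_\infty$ is given by (A3). For fixed $R_s/R_j$, we have $\varepsilon F=O(n^{-1/2}\ln n)$. Therefore, as $n\to\infty$ with $\ln(L/l)=o(\sqrt{nl^2})$,

$$
\boxed{\sigma R_s=\frac{nl^2}2-\sqrt{\frac{\pi nl^2R_j}{2R_s}}-\frac1{2\pi}\ln\frac{2nl^2R_s}{\pi R_j}-c_\infty+\frac{l^2}{2L^2}+o(1).} \tag{30}
$$

The MFA (1) gives only the first two terms, and its refinements [4,5] contain no logarithm.

**Wire-resistance-dominated case.** The relation $\sigma=\sigma_{\rm MFA}-F+o(1)$, with $F$ given by (29), holds whenever $\lambda\to\infty$ and $\varepsilon\ln(nL)\to0$. It thus covers all large ratios $R_s/R_j=o(n/\ln^2(nL))$.

For $R_j=0$, the linear trial potential gives $\sigma\le n/2$. Lowering $R_j$ cannot lower $\sigma$, so we may apply the theorem with $\lambda=cn/\ln(nL)$ to obtain a lower bound. For $n\ge1$, this gives

$$
0\le n/2-\sigma\le C\ln(nL). \tag{31}
$$

If the chosen $\lambda$ is below one, Eq. (31) is trivial.

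## IV. DISCUSSION

The derivation also gives the deviation from the mean field that was sought in Ref. [3]. By orthogonality, $\sigma_{\rm MFA}-\sigma=\|f^*-f_0\|^2$. The overestimate is therefore exactly the power of the difference between the true and the mean-field currents.

Moreover, $\|f^*-f^{(1)}\|^2=\sigma_1-\sigma$, and the minimizer on $X_1$ differs from $-r_1$ by $O(\sqrt{\varepsilon F})$. Under the assumptions of part (b), it follows that

$$
\|f^*-f_0+\nabla r_1\|^2\le C\varepsilon F.
$$

Thus the fluctuating currents are a superposition of the responses to the individual sources $\rho_{z'}$, with a relative root-mean-square error $O(\sqrt\varepsilon)$.

The logarithm in (29) has a simple interpretation. A wire carries the current $\cos\theta$ and exchanges it with the network within a distance $1/\lambda$ of its ends. The surrounding sheet has conductivity close to $n/2$, so the spreading resistance between the two ends is about $2\ln\lambda/(\pi n)$. Multiplication by $n\langle\cos^2\theta\rangle_\theta$ gives $(\ln\lambda)/\pi$. A single wire in a rigid linear background cannot reproduce this term.

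For $R_s=R_j$ and $n=100$, Eq. (1) gives $37.5$, while the displayed terms of (29) give $F\approx1.7$. The predicted overestimate is thus between 4% and 5%. Reference [3] reports a 5% excess of the mean-field current at this density. This comparison is only indicative, since the remainder has been dropped.

Our results have the following limitations.

1. The constants $C$ and $c$ have not been evaluated, so we give no numerical error bar at a specified density.
2. The upper bounds hold for every $L$, but the lower bounds require $L\le e^{c/\varepsilon}/n$. We do not prove them for an infinite sheet at fixed $n$.
3. For $R_j=0$, we obtain only the estimate (31), not an expansion like (30).
4. We treat the ensemble mean for periodic samples with a Poisson number of sticks. Electrodes add boundary effects that are not included.

## V. CONCLUSION

The mean-field formula for random stick networks is the first member of a hierarchy that converges to the exact mean conductivity. In dense networks, every step of this hierarchy gains one power of $(1+\lambda)/(nl^2)$, uniformly in the resistance ratio within the stated range. The first step gives the parameter-free correction (25), which answers the question raised in Ref. [3]. For welded wires, it determines every term of the high-density expansion that does not vanish in the limit. Ideal junctions and the infinite sheet at fixed density remain open.

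## APPENDIX: THE FUNCTION $F$ AT LARGE $\lambda$

Put $Q=q/\lambda$, and write $q$ and $Q$ also for the lengths of these vectors. All estimates are uniform in $L\ge4$. Lattice sums of the radial majorants used below are bounded by constant multiples of the corresponding integrals.

**Reduction.** We have

$$
\alpha(t')^2\le C\lambda^{-4}\min(1,q^2)\,\mu_\infty(t'),\qquad|\nu(t)|\le C\lambda^{-3}|t|\,\mu_\infty(t),
$$

$$
\langle\mu_\infty\rangle_\theta=(1+Q^2)^{-1/2},\qquad\langle|t|\mu_\infty\rangle_\theta\le\frac{C\lambda Q\ln(2+Q)}{1+Q^2},\qquad\langle j^2\rangle_{\theta'}\le\frac C{1+q}.
$$

By (27), the $\alpha^2$ part of (25) has a majorant of size $O(\ln\lambda)$, and the $\nu^2$ part has one of size $O(1/\lambda)$. The cross term is $o(1)$ by the Cauchy–Schwarz inequality.

Next, $\mu-\mu_\infty=O(\mu_\infty(1-\mu_\infty)/\lambda)$. By the resolvent identity and (27), replacing $\mu$ by $\mu_\infty$ and $\tanh(\lambda/2)$ by one costs $O(\lambda^{-1}\ln\lambda)$. After this replacement,

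$$
\alpha(t')^2=2\lambda^{-4}\mu_\infty(t')\,[1-\cos(t'-2\delta)],\qquad\delta=\arctan(t'/\lambda).
$$

The square symmetry of the lattice allows us to replace $\cos^2\theta'$ by $1/2$. Hence

$$
F=\frac{5\pi}{16}+\frac1{\lambda^2L^2}\sum_{q\ne0}\big\langle Z\,[1-\cos(t'-2\delta)]\big\rangle_{\theta'}+o(1), \tag{A1}
$$

where

$$
Z=\frac{\pi^2}4\mu_\infty(t')\,\langle h\,K_q^{-1}h\rangle_\theta,\qquad h=\mu_\infty(t)\,|\sin(\theta-\theta')|.
$$

The function $Z$ depends only on the vector $Q$ and on $\theta'$. By (26),

$$
\langle Z\rangle_{\theta'}=\zeta(Q):=\operatorname{Tr}\big[A^3(1-A)^{-1}\big], \tag{A2}
$$

where $A$ is now built from $\mu_\infty=1/(1+Q^2\cos^2\theta)$.

At large $Q$, Eq. (27) gives $\langle|Z|\rangle_{\theta'}=O(Q^{-3})$. At small $Q$, $K_q$ is an $O(Q^2)$ perturbation of $\partial_\theta^2$. Its only small eigenvalue is $Q^2/2+O(Q^4)$, and the corresponding eigenfunction is $1+O(Q^2)$. Since $\langle h\rangle_\theta=2/\pi+O(Q^2)$, we obtain $Z=2/Q^2+O(1)$.

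**Summation.** Put $Z_0=2/[Q^2(1+Q^2)]$ and $Y=Z_0-Ze^{-2i\delta}$. Then

$$
Z[1-\cos(t'-2\delta)]=(Z-Z_0)+\operatorname{Re}(e^{it'}Y)+Z_0(1-\cos t').
$$

The first term gives a Riemann sum with mesh $2\pi/(\lambda L)$. It tends to

$$
I=\frac1{2\pi}\int_0^\infty(\zeta-Z_0)\,Q\,dQ.
$$

The second term contributes $o(1)$. Indeed, $Y$ is continuous for $Q\ne0$, is $O(1/Q)$ near the origin, and has an integrable tail. We may therefore approximate it by a smooth function of compact support. Poisson summation then gives the Fourier transform of that function at the points $\lambda(\tau'+X)$, $X\in L\mathbb Z^2$. The sum of these values tends to zero, because $|\tau'+X|\ge1$.

The third term gives $2\langle\Gamma(0)-\Gamma(\tau')\rangle_{\theta'}$, where $\Gamma$ is the periodic function with Fourier coefficients $q^{-2}-(q^2+\lambda^2)^{-1}$ for $q\ne0$. It is the difference between the periodic Coulomb potential and the periodic screened potential. For $|x|\le1$,

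$$
\Gamma(x)=-\frac{\ln|x|+\mathsf K_0(\lambda|x|)}{2\pi}+\frac{|x|^2}{4L^2}+\Gamma_h(x)+O(e^{-\lambda}).
$$

Here $\mathsf K_0$ is the modified Bessel function, and $\Gamma_h$ is even and harmonic in $|x|<L$. By the mean-value property, $\Gamma_h$ drops out. The third term therefore equals

$$
\frac{\ln(\lambda/2)+\gamma}\pi-\frac1{2L^2}+o(1),
$$

where $\gamma$ is Euler's constant. This proves the expansion in (29), with

$$
c_\infty=\frac{5\pi}{16}+\frac{\gamma-\ln2}\pi+I=0.9448\ldots+I. \tag{A3}
$$

**Bounds on the constant.** Put $u=(1+Q^2)^{-1/2}$, so that $Q\,dQ=-du/u^3$. Let $\xi$ be the positive eigenvalue of $A$. Since $\xi\le u$, we have $\zeta\le u^3/(1-u)$. Hence

$$
I\le\frac1{2\pi}\int_0^1\frac{du}{1+u}=\frac{\ln2}{2\pi}<0.111.
$$

For the lower bound, we use $\zeta\ge\operatorname{Tr}A^3+\xi^4/(1-\xi)$. The Fourier coefficients of $\mu_\infty$ have moduli $u\varrho^{|k|}$, where $\varrho=(1-u)/(1+u)$. The trial vector $\mu_\infty^{1/2}$ gives

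$$
\xi\ge u\Big(1-2\sum_{k\ge1}\frac{\varrho^{2k}}{4k^2-1}\Big)\ge u(1-\varrho^2)=\beta^2,\qquad\beta=\frac{2u}{1+u}.
$$

The contribution of $\xi^4/(1-\xi)-Z_0$ to $I$ is therefore at least

$$
\frac1{2\pi}\int_0^1\Big[\frac{2(2-\beta)\beta^5}{1-\beta^2}-\frac\beta{(1-\beta)(2-\beta)}\Big]d\beta=\frac{1/15-\ln2}{2\pi}>-0.100.
$$

It remains to integrate $\operatorname{Tr}A^3$. Insert $\mu_\infty=\frac12\int e^{-|x|+ixQ\cdot\tau}dx$ for each of the three directions. The integral over $Q$ forces the three segments to form a triangle. Its angles $\vartheta_i$ are uniformly distributed on the simplex $\sum\vartheta_i=\pi$, so $\langle\cos\vartheta_i\rangle=4/\pi^2$. Integration over the size of the triangle gives

$$
\int\frac{d^2Q}{(2\pi)^2}\operatorname{Tr}A^3=\frac{\pi^3}{32}\Big\langle\frac{\prod\sin\vartheta_i}{\sum\sin\vartheta_i}\Big\rangle=\frac{\pi^3}{64}\Big\langle\sum\cos\vartheta_i-1\Big\rangle=\frac{12\pi-\pi^3}{64}>0.104.
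$$

Thus $0<I<0.111$, which gives the bounds in (29).
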